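\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\O{\mathcal O}
\def\eps{\varepsilon}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\E{{\mathbf E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Resonance widths by the maximum principle]{Resonance widths for Helmholtz resonators by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without Carleman estimates, of the optimal exponential lower bound of Duyckaerts, Grigis and Martinez for the width of the ground resonance of a Helmholtz resonator with straight neck. It holds in every dimension and also gives a polynomial prefactor.
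\end{abstract}

\maketitle

\section{Introduction}

When a cavity communicates with the outer space through a thin neck, its vibrations slowly lose energy by radiation. Each Dirichlet eigenvalue of the closed cavity becomes a complex resonance $\rho$, and the rate of the loss is measured by the width $|\im\rho|$. For a straight neck of length $L$ and section $\eps D_1$, a wave crossing the neck is damped by a factor $e^{-\alpha_0L/\eps}$, where $\alpha_0^2$ is the first Dirichlet eigenvalue of $D_1$. One therefore expects a width of exponential order $e^{-2\alpha_0L/\eps}$.

The convergence of the resonances as $\eps\to0_+$ goes back to \cite{Be}, and the expected upper bound on the widths to \cite{HM}. A matching lower bound was found in \cite{MN1} for a tube-shaped planar resonator, and in \cite{MN2} under restrictions on the dimension and on the geometry of the aperture. For the resonance coming from the lowest eigenvalue, these restrictions were removed by Duyckaerts, Grigis and Martinez \cite{DGM1}, who later extended their argument to excited states \cite{DGM2}.

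In \cite{DGM1}, a too small width is first shown to make the resonant state too small in a large annulus, through an analysis of Hankel functions of large order taken from \cite{MN2}. The smallness is then carried inwards by four Carleman estimates: in the exterior region, at its boundary, near the aperture (with the limiting weights of \cite{KSU} and an induction on scales), and in the neck. Finally, the state is compared with an eigenfunction of an auxiliary bounded domain, which is treated as in \cite{BHM1,BHM2} by a mode expansion and a boundary Harnack inequality.

Here we prove the same theorem without any of these steps, and without the exponential a priori estimates of \cite{HM}. Apart from standard elliptic regularity, we use the maximum principle, the mean value formula and Rellich's uniqueness theorem.

The idea is that the resonant state $u$, although complex, can be handled as a positive function. We choose its phase so that $\re u$ and $\im u$ are both positive in the bulk of the cavity, and we let $m$ be the sum of the width and of the maximum of $|u|$ on a fixed compact part of the exterior. What lies between these two regions has small volume, so the maximum principle gives $\re u\geq-2m$ and $\im u\geq -2m$ there. This is used twice. In the exterior, it prevents $u/m$ from blowing up, and Rellich's theorem then forces $|\im\rho|\geq cm^2$. In the neck, it allows a comparison with an explicit harmonic function, which bounds $m$ from below. The comparison takes place in a cylinder that sticks out of both ends of the neck, so the junctions need no study.

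Some of these ideas have well known sources. Propagating a sign from a compact set by the maximum principle in domains of small volume is a device of Berestycki and Nirenberg \cite{BN}, and a related argument gives the sign of a real eigenfunction in \cite[Section 5]{DGM2}. The use of positivity for lower bounds in a thin tube comes from \cite{BHM1,BHM2}. As in \cite{MN1,MN2,DGM1}, the width is read from a flux. Limits of eigenfunctions renormalized in the far chamber of a dumbbell are studied, by other means, in \cite{FT,AFT}.

\section{Assumptions and results}

The setting is that of \cite{DGM1}. We write $x=(x_1,x')\in\R\times\R^{n-1}$, with $n\geq2$. The cavity $\cC$ and the body $\cB$ are bounded open sets with $C^\infty$ boundary, the first connected and the second contractible. For some $L>0$, and with $M_0:=(L,0)$, we suppose that
\be
\label{hyp1}
\overline\cC\subset\cB\quad;\quad 0\in\partial\cC\quad;\quad M_0\in\partial\cB\quad;\quad [0,L]\times\{0\}\subset\overline\cB\setminus\cC,
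\ee
and that
\be
\label{hyp2}
\mbox{the $x_1$-axis is transversal to $\partial\cC$ at $0$ and to $\partial\cB$ at $M_0$.}
\ee
The exterior $\E:=\R^n\setminus\overline\cB$ is connected, by Alexander duality. This is our only use of the contractibility of $\cB$.

We fix $\eps_0>0$ so small that $[-\eps_0,0)\times\{0\}\subset\cC$ and $(L,L+\eps_0]\times\{0\}\subset\E$. Given a smooth bounded domain $D_1\subset\R^{n-1}$ with $0\in D_1$, we put $D_\eps:=\eps D_1$. For small $\eps>0$, the resonator is the connected open set
$$
\Omega(\eps):=\cC\cup\big((-\eps_0,L+\eps_0)\times D_\eps\big)\cup\E .
$$
We call $\alpha_0^2$ (with $\alpha_0>0$) the first Dirichlet eigenvalue of $D_1$, and $\varphi_0$ its positive eigenfunction with $\max\varphi_0=1$. Finally,
\be
\label{hyp3}
\lambda_0\mbox{ is the first Dirichlet eigenvalue of }\cC,
\ee
and $u_0>0$ spans the corresponding eigenspace.

By \cite{Be,HM}, the Dirichlet Laplacian on $\Omega(\eps)$ has exactly one resonance $\rho(\eps)$ that tends to $\lambda_0$ as $\eps\to0_+$. This convergence is all that we shall use about it.

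\begin{theorem}[Duyckaerts-Grigis-Martinez \cite{DGM1}]\sl
\label{mainth}
Suppose that (\ref{hyp1})-(\ref{hyp3}) hold, and let $\delta>0$. There is a constant $C_\delta>0$ such that
$$
|\im\rho(\eps)|\geq\frac1{C_\delta}\,e^{-2\alpha_0(1+\delta)L/\eps}
$$
for every sufficiently small $\eps>0$.
\end{theorem}

\begin{remark}\sl
A few more lines give the stronger estimate $|\im\rho(\eps)|\geq c\,\eps^{2n}e^{-2\alpha_0L/\eps}$: see Proposition \ref{prefactor}.
\end{remark}

\section{Background properties}

We abbreviate
$$
\rho:=\rho(\eps)\quad;\quad\lambda:=\re\rho\quad;\quad\gamma:=|\im\rho|\quad;\quad k:=\sqrt\rho\quad(\re k>0),
$$
so that $\lambda\to\lambda_0>0$ and $\gamma\to0$. We fix $R$ with $\overline\cB\subset\{|x|<R-3\}$, and set
$$
Q:=\Omega(\eps)\cap\{|x|<R\}\quad;\quad\E_R:=\E\cap\{|x|<R\}.
$$
The letters $c$, $C$ denote positive constants independent of $\eps$.

Let $u=u_\eps$ be a resonant state. It is a non-zero solution of $-\Delta u=\rho u$ in $\Omega(\eps)$, belongs to $H^1(Q)$, has zero trace on $\partial\Omega(\eps)$, and is outgoing: for a fixed small $\mu>0$, its analytic continuation $u((1+i\mu)x)$ is square integrable near infinity. By (\ref{hyp2}), $\Omega(\eps)$ satisfies an exterior cone condition, so $u$ is continuous up to the boundary and vanishes there (apply \cite[Section 8.10]{GT} to the harmonic function $e^{kt}u(x)$; no uniformity in $\eps$ is needed). We normalize $u$ by
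$$
\max_{\overline Q}|u|=1 .
$$
Green's formula reads
\be
\label{green}
\int_Q\big(|\nabla u|^2-\rho|u|^2\big)\,dx=\int_{|x|=R}\overline u\,\partial_ru\,d\sigma .
\ee
We recall three classical facts on the Helmholtz equation.

\smallskip
{\it Interior estimates.} If a family of solutions of $-\Delta w=\rho w$, with $\rho$ bounded, is bounded in $L^1_{\rm loc}$ of a fixed open set, then it is relatively compact in $C^\infty$ of that set.

\smallskip
{\it Representation of outgoing solutions.} Let $\chi$ be smooth, equal to $0$ for $|x|\leq R-2$ and to $1$ for $|x|\geq R-1$. Then
\be
\label{outgoing}
\chi u=-G_k*[\Delta,\chi]u,\qquad G_k(x):=\frac i4\Big(\frac k{2\pi|x|}\Big)^{\frac n2-1}H^{(1)}_{\frac n2-1}(k|x|).
\ee
(For large $r$, the spherical harmonic components of both sides are multiples of $r^{1-n/2}H^{(1)}_\nu(kr)$, since $H^{(2)}_\nu$ grows exponentially after dilation. The difference of the two sides solves the Helmholtz equation in $\R^n$, so its components are also multiples of $r^{1-n/2}J_\nu(kr)$, and they vanish.)

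\smallskip
{\it Rellich's theorem} (see, e.g., \cite[Chapter 9]{Mc}). Let $k_0>0$, and let $w$ solve $-\Delta w=k_0^2w$ for $|x|>R-1$, with Sommerfeld's condition $\partial_rw-ik_0w=o(r^{(1-n)/2})$. If $\im\int_{|x|=R}\overline w\,\partial_rw\,d\sigma=0$, then $w=0$ for $|x|>R$.

\smallskip
Together, they give:

\begin{lemma}\sl
\label{rellich}
Let $m=m(\eps)>0$. Suppose that, along a sequence $\eps\to0_+$, the functions $u/m$ are bounded in $L^1_{\rm loc}(\E_R)$ and $\gamma/m^2\to0$. Then $u/m\to0$ in $C^\infty(\E)$ along this sequence.
\end{lemma}

\begin{proof}
By the interior estimates, $[\Delta,\chi]u/m$ is uniformly bounded. By (\ref{outgoing}), $u/m$ is then locally bounded in $\{|x|>R-1\}$ too, and so it is relatively compact in $C^\infty(\E)$. Any limit point $w$ solves $-\Delta w=\lambda_0w$ in $\E$. It equals $-G_{\sqrt{\lambda_0}}*[\Delta,\chi]w$ for $|x|>R-1$, hence satisfies Sommerfeld's condition. Taking the imaginary part of (\ref{green}), we find
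$$
\Big|\im\int_{|x|=R}\overline w\,\partial_rw\,d\sigma\Big|=\lim\frac\gamma{m^2}\int_Q|u|^2dx=0 .
$$
Thus $w=0$ for $|x|>R$. As $w$ is analytic and $\E$ is connected, $w=0$.
\end{proof}

\section{One-sided estimate up to the boundary}

For a small $\eta\in(0,1)$, independent of $\eps$, we introduce the compact sets
$$
K_\cC:=\{x\in\cC\,;\,\dist(x,\partial\cC)\geq\eta\}\quad;\quad K_\E:=\{|x|\leq R\,;\,\dist(x,\cB)\geq\eta\},
$$
and $K:=K_\cC\cup K_\E$. We write $f_+:=\max(f,0)$.

\begin{lemma}\sl
\label{maxp}
If $\eta$ and $\eps$ are small enough, then for every complex number $\omega$ of modulus $1$ the function $f:=\re(\omega u)$ satisfies
$$
\max_{\overline Q}f\leq2\max_Kf_++\gamma .
$$
\end{lemma}

\begin{proof}
The open set $W:=Q\setminus K$ has volume $\O(\eta+\eps^{n-1})$, and $\partial W\subset K\cup\partial\Omega(\eps)$. Let $\Phi$ be the fundamental solution of $-\Delta$, and $h(x):=\int_W\Phi(x-y)\,dy$. Then $h$ is continuous and $-\Delta h=1$ in $W$. Since $\Phi$ is integrable on $\{|x|<2R\}$, the number $\tau:=\max_{\overline W}|h|$ tends to $0$ with the volume of $W$. We may therefore assume $4\tau\leq\min(1,1/\lambda)$.

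Set $M:=\max_{\overline Q}f$. Since $|u|\leq1$, we have $-\Delta f=\re(\rho\omega u)\leq\lambda M+\gamma$. Hence $f-(\lambda M+\gamma)h$ is subharmonic in $W$. As $f=0$ on $\partial\Omega(\eps)$, the maximum principle gives
$$
M\leq\max_Kf_++2\tau(\lambda M+\gamma)\leq\max_Kf_++\frac M2+\frac\gamma2,
$$
which is the claim.
\end{proof}

\begin{lemma}\sl
\label{cavity}
Every sequence $\eps\to0_+$ has a subsequence along which, after multiplication of $u$ by a constant of modulus $1$,
\be
\label{phase}
u\to c_0(1+i)u_0\quad\mbox{locally uniformly in }\cC,\mbox{ with }c_0>0 .
\ee
\end{lemma}

\begin{proof}
Lemma \ref{rellich} with $m=1$ shows that $u\to0$ in $C^\infty(\E)$. By (\ref{green}), the extension of $u$ by zero is then bounded in $H^1(\{|x|<R\})$. A subsequence converges to some $w$, weakly in this space and also in $C^\infty(\cC)$. The volume of the neck tends to $0$, so $w=0$ almost everywhere in $\cB\setminus\cC$, and therefore $w|_\cC\in H^1_0(\cC)$. Since $-\Delta w=\lambda_0w$ in $\cC$, we get $w|_\cC=\beta u_0$ for some complex $\beta$.

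Choosing $\omega$ in Lemma \ref{maxp} so that $\max_{\overline Q}f=1$, we obtain $1\leq2\max_K|u|+\gamma$. As $u\to0$ uniformly on $K_\E$, this excludes $\beta=0$. It remains to rotate $\beta$ to the argument $\pi/4$.
\end{proof}

Until the end of Section \ref{S_neck}, $\eps$ tends to $0$ along a sequence for which (\ref{phase}) holds. Constants may depend on this sequence and on $\eta$. We set
$$
m:=\max_{K_\E}|u|+\gamma .
$$
This quantity is bounded, and it is positive because $u$ is analytic and not identically zero.

\begin{proposition}\sl
\label{onesided}
For any fixed small $\eta$, and for $\eps$ small enough,
$$
\re u\geq-2m\quad\mbox{and}\quad\im u\geq-2m\quad\mbox{on }\overline Q .
$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{maxp} to $f=-\re u$ and to $f=-\im u$. Both are negative on $K_\cC$ by (\ref{phase}), so $\max_Kf_+\leq\max_{K_\E}|u|$.
\end{proof}

\section{Estimate in the exterior region}

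In this section we show that the width controls $m$.

\begin{proposition}\sl
\label{exterior}
For any fixed small $\eta$, there is $c>0$ such that $\gamma\geq c\,m^2$ for $\eps$ small enough.
\end{proposition}

\begin{proof}
We first check, by Harnack's classical argument, that $u/m$ is bounded in $L^1_{\rm loc}(\E_R)$. On $K_\E$ we have $|u|\leq m$. Since $\partial\cB$ is smooth and $\eta$ is small, $\E_R$ is covered by the interior of $K_\E$ and the open balls $B(x,\eta)$ with $\dist(x,\cB)=\eta$. Such a ball lies in $\E_R$, and its center lies in $K_\E$. By the mean value formula for the Helmholtz equation,
$$
\int_{B(x,\eta)}u(y)\,dy=u(x)\int_{|y|<\eta}e^{iky_1}dy=\O(m).
$$
But Proposition \ref{onesided} implies $|u|\leq\re u+\im u+8m$ on $Q$. Therefore $\int_{B(x,\eta)}|u|\,dy=\O(m)$, as required.

Suppose now that $\gamma/m^2\to0$ along a subsequence. Then Lemma \ref{rellich} gives $\max_{K_\E}|u|=o(m)$. Since $m$ is bounded, we also have $\gamma=o(m)$. Adding the two, we get $m=o(m)$, which is absurd.
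\end{proof}

\section{Estimate along the neck}
\label{S_neck}

We now bound $m$ from below.

\begin{proposition}\sl
\label{neck}
Fix $a$ with $0<2a\leq\min(\eps_0,1)$, and then a small $\eta$ such that $p:=(L+a,0)$ belongs to $K_\E$. There is $c>0$ such that, for $\eps$ small enough,
$$
m\geq c\,e^{-\alpha_0(L+2a)/\eps}.
$$
\end{proposition}

\begin{proof}
We set
$$
F(x):=\re u(x)+(\lambda_0+2)\,m\,(R^2+1-|x|^2).
$$
By Proposition \ref{onesided} and the inequality $\gamma\leq m$, we have in $Q$
$$
F\geq0\quad;\quad-\Delta F\geq-2\lambda m-\gamma+2n(\lambda_0+2)m\geq0 .
$$
So $F$ is non-negative and superharmonic. Moreover $F\geq\re u$ on $\overline Q$, and $F\leq Cm$ on $K_\E$.

In the cylinder $Z:=(-a,L+2a)\times D_\eps\subset Q$, consider the harmonic function
$$
b(x):=\frac{\sinh\big(\alpha_0(L+2a-x_1)/\eps\big)}{\sinh\big(\alpha_0(L+3a)/\eps\big)}\,\varphi_0(x'/\eps).
$$
It is at most $1$ on the face $S:=\{-a\}\times\overline{D_\eps}$, and it vanishes on the rest of $\partial Z$. By the maximum principle,
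\be
\label{compare}
F\geq\big(\min_SF\big)\,b\quad\mbox{in }Z .
\ee
The face $S$ shrinks to the point $(-a,0)\in\cC$, so $\min_SF\geq c$ by (\ref{phase}). At the point $p$ we obtain, for small $\eps$,
$$
Cm\geq F(p)\geq c\,b(p)\geq\frac c2\,\varphi_0(0)\,e^{-\alpha_0(L+2a)/\eps},
$$
and the proposition follows.
\end{proof}

\section{Completion of the proof of Theorem \ref{mainth}}

If the theorem failed for some $\delta>0$, then $\gamma\,e^{2\alpha_0(1+\delta)L/\eps}$ would tend to $0$ along a sequence $\eps\to0_+$. By Lemma \ref{cavity}, we may assume that (\ref{phase}) holds along it. Choose $a$ with $0<2a\leq\min(\eps_0,1,\delta L)$, and then $\eta$ small. Propositions \ref{exterior} and \ref{neck} give, with some $c,c'>0$,
$$
\gamma\geq c\,m^2\geq c'e^{-2\alpha_0(L+2a)/\eps}\geq c'e^{-2\alpha_0(1+\delta)L/\eps}.
$$
This contradiction proves the theorem.\qed

\medskip
The loss in the exponent comes only from the two protruding ends of $Z$. Taking them of length comparable to $\eps$, we get the following complement.

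\begin{proposition}\sl
\label{prefactor}
Under (\ref{hyp1})-(\ref{hyp3}), there is $c>0$ such that, for all small $\eps>0$,
$$
|\im\rho(\eps)|\geq c\,\eps^{2n}e^{-2\alpha_0L/\eps}.
$$
\end{proposition}

\begin{proof}
As above, it is enough to prove $m\geq c\,\eps^ne^{-\alpha_0L/\eps}$ along a sequence satisfying (\ref{phase}). For small $\eta$ there are balls $B_\pm=B(p_\pm,2\eta)$ with $B_-\subset\cC$, $0\in\partial B_-$, and $B_+\subset\E_R$, $M_0\in\partial B_+$. We keep the function $F$ of Section \ref{S_neck}.

By (\ref{phase}), $F\geq c$ on $\overline{B(p_-,\eta)}$. Comparison with a radial harmonic function in the shell $\{\eta<|x-p_-|<2\eta\}$ yields $F(x)\geq c\,(2\eta-|x-p_-|)$ in $B_-$. Now
$$
2\eta-|x-p_-|=\frac{x\cdot p_-}{2\eta}+\O(|x|^2),
$$
and the first coordinate of $p_-$ is negative by (\ref{hyp2}). Hence, for a fixed large $T\geq1$, we have $F\geq c\,\eps$ on $\{-T\eps\}\times\overline{D_\eps}$.

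The proof of (\ref{compare}) is valid for $a=T\eps$. Fixing $\kappa\in(0,1)$ with $\{|x'|\leq\kappa\}\subset D_1$, we deduce
$$
F\geq c\,\eps\,e^{-\alpha_0L/\eps}\quad\mbox{on }B(M_0,\kappa\eps).
$$
This ball meets the sphere $\partial B_+$ in a set of area at least $c\,\eps^{n-1}$. Since $F$ is non-negative and superharmonic, and $p_+\in K_\E$,
$$
Cm\geq F(p_+)\geq\frac1{|\partial B_+|}\int_{\partial B_+}F\,d\sigma\geq c\,\eps^ne^{-\alpha_0L/\eps},
$$
which is the required bound.
\end{proof}

\end{document}
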